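\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,geometry,amsmath,amssymb,natbib}

\newtheorem{Prop}{Proposition}
\newtheorem{Cor}{Corollary}
\newtheorem{Lem}{Lemma}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\vol}{vol}

\title{Exact conditions for posterior propriety\\
in extreme value models with covariates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jeffreys prior is known to give a proper posterior in the stationary Poisson
process model for extremes. We let each of the three orthogonal parameters of
this model depend on covariates, and obtain a necessary and sufficient condition
for propriety, stated in terms of ranks and valid for every data set. The
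posterior is proper as soon as the scale is identified if scale and shape share
the same covariates. It is never proper if the shape is constant and the scale
is not. With covariates on the usual location and scale, and a constant shape,
it is never proper either. We also characterize the priors on a constant shape
that give a proper posterior, on the whole real line and with ties allowed.
Finally, in the stationary model, we find which posterior moments of return
levels exist: there are none under Jeffreys or penalized complexity priors.
\end{abstract}

\section{Introduction}

Records of river flow, rainfall or temperature are seldom stationary, so that
extreme value analyses commonly let the parameters vary with time or with other
covariates \citep[Chapter~6]{Coles2001}. A Bayesian analysis then needs a prior
for every regression coefficient. Expert knowledge is rarely available for all
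of them, which makes formal rules such as that of \citet{Jeffreys1946}
attractive. The resulting priors are improper, and the output of a Markov chain
need not reveal that the posterior is improper too \citep{Hobert1996}.
\citet{Moins2023} showed that Jeffreys prior is safe in the stationary Poisson
process model, and proposed a version of this model with covariates. Here we
determine exactly when their conclusion survives in that version. The model is
described in Section~\ref{sec:model} and earlier work in
Section~\ref{sec:earlier}.

\subsection{Extreme-value models with covariates}\label{sec:model}

\paragraph{Orthogonal parameters}
Fix a threshold $u$ and a number of blocks $m$. In the Poisson process model
with location $\mu$, scale $\sigma$ and shape $\xi$, the number of exceedances
of $u$ is Poisson with mean $r$. The excesses are independent, with generalized
Pareto (GPD) density
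\[
h(y\mid\tilde\sigma,\xi)=\tilde\sigma^{-1}(1+\xi y/\tilde\sigma)^{-1-1/\xi}
\quad\text{if } y>0 \text{ and } 1+\xi y/\tilde\sigma>0,
\]
and zero elsewhere. The case $\xi=0$ is always understood by continuity.
Following \citet{Chavez2005}, we use the parameters $(r,\nu,\xi)$, where
\begin{equation}\label{eq:ortho}
r=m\Big(1+\xi\frac{u-\mu}{\sigma}\Big)^{-1/\xi},\qquad
\tilde\sigma=\sigma+\xi(u-\mu),\qquad \nu=(1+\xi)\tilde\sigma .
\end{equation}
For $\xi>-1/2$, the Fisher information is \citep[Section~2]{Moins2023}
\begin{equation}\label{eq:fisher}
\cI(r,\nu,\xi)=\operatorname{diag}
\Big(\frac1r,\ \frac{r}{\nu^2(1+2\xi)},\ \frac{r}{(1+\xi)^2}\Big).
\end{equation}

\paragraph{Covariates}
The observation period is divided into $N$ independent cells, for instance days,
years or sites. Cell $i$ has length $m_i>0$ and parameters
\begin{equation}\label{eq:model}
\log(r_i/m_i)=a_i^\top\alpha,\qquad
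\log\nu_i=b_i^\top\beta,\qquad
\xi_i=c_i^\top\gamma,
\end{equation}
with $\beta\in\R^p$, $\gamma\in\R^q$ and $p,q\ge1$. We assume throughout that
the three design matrices have full column rank, and that the scale has an
intercept: for some $\beta_0$, $b_i^\top\beta_0=1$ for all $i$. Without the first
assumption Jeffreys prior vanishes, and without the second the model depends on
the unit of measurement. The stationary model corresponds to
$a_i=b_i=c_i=1$.

Cell $i$ contains $n_i\ge0$ exceedances. The $n=\sum_i n_i$ excesses are denoted
by $y_1,\dots,y_n>0$, and they need not be distinct. The index $j$ always refers
to an exceedance, and $b_j,\nu_j,\xi_j$ are the values in its cell. The
likelihood is proportional to
\begin{equation}\label{eq:lik}
\prod_{i=1}^N e^{-r_i}r_i^{n_i}\ \prod_{j=1}^n
h\Big(y_j\ \Big|\ \frac{\nu_j}{1+\xi_j},\xi_j\Big).
\end{equation}
For a set $J$ of cells, $\rk_b(J)$ and $\rk_c(J)$ are the ranks of
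$(b_i)_{i\in J}$ and $(c_i)_{i\in J}$, and $n(J)=\sum_{i\in J}n_i$. The set of
occupied cells is $O=\{i:n_i\ge1\}$. We write $f\lesssim g$ if $f\le Cg$, where
$C$ may depend on the design and the data but not on the parameters, and
$f\asymp g$ if $f\lesssim g\lesssim f$.

\subsection{Posterior propriety}\label{sec:earlier}

\paragraph{Stationary models}
For the GPD, \citet{Castellanos2007} prove that Jeffreys prior gives a proper
posterior. \citet{Northrop2016} consider priors $\pi(\xi)/\tilde\sigma$ and
distinct excesses. They show that it is enough for $\pi$ to be proper, or for
$\pi$ to be flat and $n\ge3$. The closest results to ours are Propositions~2
and~4 of \citet{Moins2023}, which state propriety in the stationary Poisson model
under Jeffreys prior and under the penalized complexity (PC) prior of
\citet{Simpson2017} and \citet{Opitz2018}. These arguments treat the smallest
sample size and then add observations one at a time. Since GPD densities are
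not uniformly bounded, this step only gives propriety for almost every sample.
The proofs below are direct and apply to every sample.

\paragraph{Regression models}
\citet{Roy2014} give sufficient conditions for regression models built on the
generalized extreme value distribution, and \citet{Northrop2016} list regression
as a direction for further work. We know of no propriety result for Jeffreys
prior in model~\eqref{eq:model}. Outside extreme value theory,
\citet{Ibrahim1991} and \citet{Chen2008} study Jeffreys prior in generalized
linear models, and we borrow from this literature the expansion of the Fisher
determinant by the Cauchy--Binet formula. For Student regression,
\citet{Vallejos2013} show that Jeffreys prior gives an improper posterior, and
\citet{Fernandez1999} show that particular samples, such as rounded ones, can
destroy propriety. Both phenomena have counterparts here.

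\subsection{Contributions and outline}

In Section~\ref{sec:scale}, the likelihood is integrated over the scale
coefficients, up to constant factors. The main result is
Proposition~\ref{prop:main} in Section~\ref{sec:jeffreys}, a necessary and
sufficient condition for propriety under Jeffreys prior in
model~\eqref{eq:model}. It contains Proposition~2 of \citet{Moins2023} as the
stationary case. Section~\ref{sec:original} deals with covariates on
$(\mu,\sigma,\xi)$. Section~\ref{sec:pc} gives the exact condition for an
arbitrary prior on a constant shape, and shows that the statement of
\citet{Moins2023} on PC priors needs a hypothesis on ties.
Section~\ref{sec:return} concerns return levels. All proofs are in the Appendix.

\section{Integrating out the scale}\label{sec:scale}

For $\bxi=(\xi_1,\dots,\xi_N)\in[-1/2,\infty)^N$, let
\[
M(\bxi)=\int_{\R^p}\prod_{j=1}^n
h\Big(y_j\ \Big|\ \frac{\exp(b_j^\top\beta)}{1+\xi_j},\xi_j\Big)\,\dd\beta .
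\]
This integral is not explicit, but its size is that of a polytope which does not
involve the values of the excesses. Write $\bar\xi=2+\xi$, and define
\[
K(\bxi)=\big\{\beta:\ -\bar\xi_j\le b_j^\top\beta\le\log\bar\xi_j
\text{ for all } j\big\},\qquad
W(\bxi)=\vol K(\bxi)\,\prod_{j=1}^n\bar\xi_j^{\,-1}.
\]

\begin{Prop}\label{prop:M}
If $\rk_b(O)=p$, then $M\asymp W$ on $[-1/2,\infty)^N$. Otherwise $M$ is infinite
everywhere.
\end{Prop}

Consider a product prior which is flat in $\beta$, and under which the Poisson
factor of~\eqref{eq:lik} is integrable in $\alpha$. Let $\pi$ be its factor for
$\gamma$, with shapes restricted to $[-1/2,\infty)$. By
Proposition~\ref{prop:M}, the posterior is proper if and only if $\rk_b(O)=p$
and $\int W\,\dd\pi<\infty$. This holds for any link between $\gamma$ and $\bxi$.

\section{Priors giving a proper posterior}

\subsection{Jeffreys prior}\label{sec:jeffreys}

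The Fisher information of model~\eqref{eq:model} is finite on the polyhedron
$\cD=\{\gamma:\ c_i^\top\gamma>-1/2\text{ for all }i\}$. By~\eqref{eq:fisher}, it
is block diagonal, with blocks
\[
\cI_\alpha=\sum_{i=1}^N r_i\,a_ia_i^\top,\qquad
\cI_\beta=\sum_{i=1}^N\frac{r_i}{1+2\xi_i}\,b_ib_i^\top,\qquad
\cI_\gamma=\sum_{i=1}^N\frac{r_i}{(1+\xi_i)^2}\,c_ic_i^\top .
\]
We study the family of priors
\begin{equation}\label{eq:prior}
p_\kappa(\alpha,\beta,\gamma)\propto
(\det\cI_\alpha)^{1/2}(\det\cI_\beta)^{\kappa}(\det\cI_\gamma)^{1/2},
\qquad \gamma\in\cD,\quad\kappa\ge0,
\end{equation}
in which Jeffreys prior is the member $\kappa=1/2$.

Two kinds of sets of cells matter. A \emph{boundary set} is a nonempty set of the
form $J=\{i:c_i^\top\gamma=-1/2\}$, with $\gamma$ in the closure of $\cD$. An
\emph{escape set} is a set of the form $G=\{i:c_i^\top e>0\}$, where $e\ne0$ and
$c_i^\top e\ge0$ for all $i$. They record which shapes can reach $-1/2$ together,
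and which can tend to infinity together. If the shape has an intercept, both are
read off the faces of the convex hull of the $c_i$. When $\rk_b(O)=p$, let
\[
\delta(G)=n(G)-p+\rk_b(O\setminus G).
\]
This is the number of exceedances in $G$ minus the rank that is lost by removing
them. Hence $\delta(G)\ge0$, with equality if and only if each exceedance in $G$
is indispensable, in the sense that the other vectors $b_j$ do not span $\R^p$.

\begin{Prop}\label{prop:main}
In model~\eqref{eq:model}, the prior $p_\kappa$ gives a proper posterior if and
only if the following three conditions hold:
\begin{itemize}
\item[\rm(C1)] $\rk_b(O)=p$;
\item[\rm(C2)] $\kappa\rk_b(J)<\rk_c(J)$ for every boundary set $J$;
\item[\rm(C3)] $\kappa\,\big(p-\rk_b(G^c)\big)+\delta(G)>0$ for every escape set
$G$.
\end{itemize}
\end{Prop}

Neither the covariates of the intensity nor the values of the excesses play any
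role. Condition (C2) does not involve the data at all. Each independent
direction of the scale within $J$ contributes a factor $(1+2\xi_i)^{-\kappa}$ to
the prior, and only $\rk_c(J)$ directions of the shape are available to integrate
these factors. Condition (C3) arises because $(\det\cI_\gamma)^{1/2}$ just fails
to be integrable at infinity. Some extra decay must come from the prior on the
scale or from an exceedance that is not indispensable.

\begin{Cor}\label{cor:main}
Consider Jeffreys prior in model~\eqref{eq:model}.
\begin{itemize}
\item[\rm(a)] If the shape is constant, the posterior is proper if and only if
$p=1$ and $n\ge1$.
\item[\rm(b)] If $b_i=c_i$ for all $i$, the posterior is proper if and only if
$\rk_b(O)=p$.
\item[\rm(c)] Let the cells correspond to distinct times, and let $\log\nu$ and
$\xi$ be polynomials in time with $p$ and $q$ free coefficients. If at least
$\max(p+1,q)$ cells are occupied, the posterior is proper if and only if $p<2q$.
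\end{itemize}
\end{Cor}

Thus a linear trend in the scale with a constant shape gives an improper
posterior, however large the sample. Propriety is restored by making the model
larger, with a linear trend in the shape as well.

Proposition~\ref{prop:main} also provides a remedy that leaves the model
unchanged. The choice $\kappa=1/(2p)$ is Jeffreys prior when $p=1$, and it
satisfies (C2) for every design. With a constant shape it gives a proper
posterior under the sole condition (C1).

\subsection{Covariates on the original parameters}\label{sec:original}

The obstruction (C2) is local, and is not specific to the links
in~\eqref{eq:model}.

\begin{Prop}\label{prop:local}
Consider a model with parameter $(\phi,\gamma)$ and shapes
$\xi_i=c_i^\top\gamma$. Let $\gamma^*$ be a boundary point of $\cD$, with boundary
set $J$, and let the $r_i$ and $\nu_i$ be positive $C^1$ functions of
$(\phi,\gamma)$ near a point $(\phi^*,\gamma^*)$. Assume that, at this point, the
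likelihood is positive and the map
$(\phi,\gamma)\mapsto(r_i,\nu_i,\xi_i)_{i\le N}$ has an injective differential.
If the gradients $(\nabla\nu_i)_{i\in J}$ have rank at least $2\rk_c(J)$ there,
then Jeffreys prior gives an improper posterior.
\end{Prop}

\begin{Cor}\label{cor:original}
Let $\mu_i=a_i^\top\alpha$, $\log\sigma_i=b_i^\top\beta$ and
$\xi_i=c_i^\top\gamma$, with an intercept in each. Jeffreys prior gives an
improper posterior for every data set in each of the following cases:
\begin{itemize}
\item[\rm(a)] the shape is constant and the model is not the stationary one;
\item[\rm(b)] $\mu$, $\log\sigma$ and $\xi$ are polynomials in time with $q\ge2$
free coefficients each, and there are $N\ge2q$ distinct times.
\end{itemize}
\end{Cor}

Among regression models on $(\mu,\sigma)$ with a constant shape, the stationary
one is therefore the only one in which Jeffreys prior can be used. Comparing
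Corollaries~\ref{cor:main}(b) and~\ref{cor:original}(b) also reveals a benefit
of orthogonality. Linear trends on $(\log r,\log\nu,\xi)$ give a proper posterior
as soon as two cells are occupied, whereas linear trends on
$(\mu,\log\sigma,\xi)$ never do when $N\ge4$.

\subsection{Penalized complexity and other priors on a constant shape}
\label{sec:pc}

We now let the shape be constant, with an arbitrary prior measure $\pi$ on $\R$.
The prior on $\beta$ is flat, and $\alpha$ has an independent prior under which
the Poisson factor of~\eqref{eq:lik} is integrable. Since $\nu$ is not positive
for $\xi\le-1$, the scale model is read as $\log\tilde\sigma_i=b_i^\top\beta$. For
$\xi>-1$ this only shifts the intercept, and leaves $M(\xi)$ unchanged.

The values of the excesses now matter. Assume (C1). A \emph{contact set} is a
nonempty set $A=\{j:b_j^\top\beta=\log y_j\}$, where $\beta$ satisfies
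$b_j^\top\beta\ge\log y_j$ for all $j$. It consists of the points
$(b_j,\log y_j)$ that touch a hyperplane lying above the data. With $\rk A$ the
rank of $(b_j)_{j\in A}$, let
\[
s(A)=1-\frac{\rk A}{|A|},\qquad s_*=\max_A s(A)\in[0,1).
\]
Let $\omega$ be the largest number of sets in a strictly increasing chain of
contact sets that all satisfy $s(A)=s_*$. Define
\[
V(\xi)=\begin{cases}
(1+|\xi|)^{p-n} & \text{if } \xi\ge-1,\\
|\xi|^{-n}\big(|\xi|^{-1}-s_*\big)^{-\omega}
  & \text{if } \xi<-1 \text{ and } |\xi|^{-1}>s_*,\\
+\infty & \text{otherwise.}
\end{cases}
\]

\begin{Prop}\label{prop:constant}
Under {\rm(C1)}, $M\asymp V$ on $\R$. The posterior is proper if and only if
{\rm(C1)} holds and $\int V\,\dd\pi<\infty$. Moreover, $s_*=0$ if and only if no
contact set has more than $p$ elements, and in this case
$V(\xi)\asymp(1+|\xi|)^{p-n}$ on $\R$.
\end{Prop}

The PC prior of \citet{Moins2023} is a probability density which is positive on
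$(-\infty,1)$, and its Laplace approximation is positive on $\R$. Both are covered
by the first part of the next statement.

\begin{Cor}\label{cor:pc}
Assume {\rm(C1)}.
\begin{itemize}
\item[\rm(a)] If $\pi$ is a probability whose support is unbounded below, the
posterior is proper if and only if $s_*=0$.
\item[\rm(b)] If $\pi$ is flat on $\R$, the posterior is proper if and only if
$s_*=0$ and $n\ge p+2$.
\item[\rm(c)] If $\pi$ is a probability on $[-1,\infty)$, the posterior is proper.
\end{itemize}
\end{Cor}

In the stationary model, the only contact set consists of the $k$ exceedances
that attain the maximum, so that $s_*=1-1/k$. If $k\ge2$, then $M(\xi)=\infty$ for
all $\xi\le-k/(k-1)$. Proposition~4 of \citet{Moins2023} is thus true exactly when
the largest observation is attained only once. Ties have probability zero under
the model, but they do occur in rounded measurements. For $p=1$, part (b) shows
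that the condition $n\ge3$ of \citet{Northrop2016} is also necessary.

\section{Return level estimation}\label{sec:return}

Return levels are often summarized by their posterior mean, which requires more
than propriety. \citet{Ramos2020} observed, for the Weibull distribution, that
objective priors can give a proper posterior with infinite moments. We settle the
question for the stationary model. By~\eqref{eq:ortho}, the return level of
period $T>1$ is
\begin{equation}\label{eq:return}
\ell_T=u+\tilde\sigma\,\frac{(r/r_T)^\xi-1}{\xi},\qquad r_T=-m\log(1-1/T).
\end{equation}
Consider the prior
$r^{\zeta-1}\dd r\;\tilde\sigma^{-1}\dd\tilde\sigma\;\pi(\dd\xi)$ with $\zeta>0$.
Jeffreys prior has $\zeta=3/2$ and
$\pi(\xi)\propto(1+\xi)^{-1}(1+2\xi)^{-1/2}$ on $(-1/2,\infty)$. The PC prior of
\citet{Moins2023} has $\zeta=1$.

\begin{Prop}\label{prop:moments}
Assume that the posterior is proper, and let $\eta>0$. The posterior expectation
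of $|\ell_T|^\eta$ is finite if and only if $\eta<n$ and
\[
\int \Gamma(n+\zeta+\eta\xi)\;r_T^{-\eta\xi}\;\frac{V(\xi)}{1+\max(\xi,0)}\;
\pi(\dd\xi)<\infty,
\]
with the convention that $\Gamma=+\infty$ on $(-\infty,0]$.
\end{Prop}

\begin{Cor}\label{cor:moments}
Under Jeffreys prior, the PC prior or its Laplace approximation, $\ell_T$ has no
finite posterior moment of positive order, for any $T$ and any sample with a
proper posterior. If $\pi$ is a probability with bounded support in
$[-1,\infty)$, all moments of order $\eta<n$ are finite.
\end{Cor}

The posterior means of return levels reported by \citet{Moins2023} for the
Garonne river are therefore Monte Carlo averages of a quantity that is not
integrable. Posterior medians and credible intervals are not affected.

\section{Conclusion}

We have characterized the designs and the data for which Jeffreys prior gives a
proper posterior when all three orthogonal parameters of the Poisson process
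depend on covariates. The condition fails in the most common nonstationary
models, those with a varying scale and a constant shape. One can then give the
shape the same covariates as the scale, use $p_\kappa$ with $\kappa=1/(2p)$, or
use a proper prior on $\xi$ restricted to $[-1,\infty)$. In the stationary model,
posterior means of return levels require a further restriction, for which a
bounded support is enough.

Two cases are not fully resolved. When the covariates act on $(\mu,\sigma,\xi)$
and the shape is not constant, Proposition~\ref{prop:local} gives only a
necessary condition for propriety. When the shape has covariates, we have not
treated priors that allow values below $-1/2$.

\begin{thebibliography}{99}

\bibitem[Castellanos and Cabras(2007)]{Castellanos2007}
Castellanos, M.~E. and Cabras, S. (2007). A default Bayesian procedure for the
generalized Pareto distribution. \emph{J. Statist. Plann. Inference} 137,
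473--483.

\bibitem[Chavez-Demoulin and Davison(2005)]{Chavez2005}
Chavez-Demoulin, V. and Davison, A.~C. (2005). Generalized additive modelling of
sample extremes. \emph{J. R. Stat. Soc. C} 54, 207--222.

\bibitem[Chen et~al.(2008)]{Chen2008}
Chen, M.-H., Ibrahim, J.~G. and Kim, S. (2008). Properties and implementation of
Jeffreys's prior in binomial regression models. \emph{J. Amer. Statist. Assoc.}
103, 1659--1664.

\bibitem[Coles(2001)]{Coles2001}
Coles, S. (2001). \emph{An Introduction to Statistical Modeling of Extreme
Values}. Springer.

\bibitem[Fern\'andez and Steel(1999)]{Fernandez1999}
Fern\'andez, C. and Steel, M.~F.~J. (1999). Multivariate Student-$t$ regression
models: pitfalls and inference. \emph{Biometrika} 86, 153--167.

\bibitem[Hepp(1966)]{Hepp1966}
Hepp, K. (1966). Proof of the Bogoliubov--Parasiuk theorem on renormalization.
\emph{Comm. Math. Phys.} 2, 301--326.

\bibitem[Hobert and Casella(1996)]{Hobert1996}
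Hobert, J.~P. and Casella, G. (1996). The effect of improper priors on Gibbs
sampling in hierarchical linear mixed models. \emph{J. Amer. Statist. Assoc.} 91,
1461--1473.

\bibitem[Ibrahim and Laud(1991)]{Ibrahim1991}
Ibrahim, J.~G. and Laud, P.~W. (1991). On Bayesian analysis of generalized linear
models using Jeffreys's prior. \emph{J. Amer. Statist. Assoc.} 86, 981--986.

\bibitem[Jeffreys(1946)]{Jeffreys1946}
Jeffreys, H. (1946). An invariant form for the prior probability in estimation
problems. \emph{Proc. R. Soc. Lond. A} 186, 453--461.

\bibitem[Kosta and Windisch(2024)]{Kosta2024}
Kosta, D. and Windisch, D. (2024). Classification of real hyperplane
singularities by real log canonical thresholds. arXiv:2411.13392.

\bibitem[Moins et~al.(2023)]{Moins2023}
Moins, T., Arbel, J., Girard, S. and Dutfoy, A. (2023). Reparameterization of
extreme value framework for improved Bayesian workflow. \emph{Comput. Statist.
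Data Anal.} 187. arXiv:2210.05224.

\bibitem[Musta\c{t}\u{a}(2006)]{Mustata2006}
Musta\c{t}\u{a}, M. (2006). Multiplier ideals of hyperplane arrangements.
\emph{Trans. Amer. Math. Soc.} 358, 5015--5023.

\bibitem[Northrop and Attalides(2016)]{Northrop2016}
Northrop, P.~J. and Attalides, N. (2016). Posterior propriety in Bayesian extreme
value analyses using reference priors. \emph{Statist. Sinica} 26, 721--743.

\bibitem[Opitz et~al.(2018)]{Opitz2018}
Opitz, T., Huser, R., Bakka, H. and Rue, H. (2018). INLA goes extreme: Bayesian
tail regression for the estimation of high spatio-temporal quantiles.
\emph{Extremes} 21, 441--462.

\bibitem[Ramos et~al.(2020)]{Ramos2020}
Ramos, E., Ramos, P.~L. and Louzada, F. (2020). Posterior properties of the
Weibull distribution for censored data. arXiv:2005.08195.

\bibitem[Roy and Dey(2014)]{Roy2014}
Roy, V. and Dey, D.~K. (2014). Propriety of posterior distributions arising in
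categorical and survival models under generalized extreme value distribution.
\emph{Statist. Sinica} 24, 699--722.

\bibitem[Simpson et~al.(2017)]{Simpson2017}
Simpson, D., Rue, H., Riebler, A., Martins, T.~G. and S{\o}rbye, S.~H. (2017).
Penalising model component complexity: a principled, practical approach to
constructing priors. \emph{Statist. Sci.} 32, 1--28.

\bibitem[Vallejos and Steel(2013)]{Vallejos2013}
Vallejos, C.~A. and Steel, M.~F.~J. (2013). On posterior propriety for the
Student-$t$ linear regression model under Jeffreys priors. arXiv:1311.1454.

\bibitem[Weinberg(1960)]{Weinberg1960}
Weinberg, S. (1960). High-energy behavior in quantum field theory.
\emph{Phys. Rev.} 118, 838--849.

\end{thebibliography}

\appendix

\section{Integration over a polyhedron}

The lemma below is a version for polyhedra of the sector decomposition used in
power counting \citep{Weinberg1960,Hepp1966}. The numbers $1-s_*$ and $\omega$ to
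which it leads in Proposition~\ref{prop:constant} are one-sided analogues of the
log canonical threshold of a hyperplane arrangement and of its multiplicity
\citep{Mustata2006,Kosta2024}.

Let $(t_i)_{i\in I}$ be finitely many affine functions on $\R^d$, whose linear
parts $t_i^0$ have rank $d$. Assume that $P=\{x:t_i(x)>0\text{ for all }i\}$ is
nonempty. As in Section~\ref{sec:jeffreys}, a boundary set is a nonempty set
$\{i:t_i(x)=0\}$ with $x$ in the closure of $P$, and an escape set is a set
$\{i:t_i^0(e)>0\}$ with $e\neq0$ and $t_i^0(e)\ge0$ for all $i$. The rank of a
subset of $I$ is that of the corresponding linear parts.

\begin{Lem}\label{lem:pieces}
Up to a null set, $P$ is a disjoint union of finitely many pieces. With each piece
are associated integers $f,g\ge0$ with $f+g=d$, boundary sets
$J_1\subsetneq\dots\subsetneq J_f$ and escape sets
$G_1\subsetneq\dots\subsetneq G_g$, such that $J_f\cap G_g=\emptyset$,
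$\rk J_k=k$ and $\rk(I\setminus G_k)=d-k$. The piece is the image of
\[
\{0<\varepsilon_1<\dots<\varepsilon_f<1\}\times\{z_1>\dots>z_g>1\}
\]
under a diffeomorphism with Jacobian $\asymp1$. With $J_0=G_0=\emptyset$, one has
$t_i\asymp\varepsilon_k$ for $i\in J_k\setminus J_{k-1}$, $t_i\asymp z_k$ for
$i\in G_k\setminus G_{k-1}$, and $t_i\asymp1$ for the other $i$. Every chain of
boundary sets is contained in the chain $(J_k)$ of some piece.
\end{Lem}

\paragraph{Proof}
Let $\hat t_i$ be the linear form on $\R^d\times\R$ such that
$\hat t_i(x,1)=t_i(x)$. The cone
$\mathcal C=\{(x,\tau):\tau\ge0,\ \hat t_i(x,\tau)\ge0\text{ for all }i\}$ has
dimension $d+1$ and contains no line. Choose a point $e_F$ in the relative
interior of each nonzero face $F$. By barycentric subdivision, $\mathcal C$ is the
union of the simplicial cones generated by $e_{F_1},\dots,e_{F_{d+1}}$, where
$F_1\subset\dots\subset F_{d+1}=\mathcal C$ ranges over the chains of faces with
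$\dim F_k=k$. These cones overlap only along their boundaries. The pieces are the
sections of their interiors by $\{\tau=1\}$.

Fix a chain. Write an interior point of its cone as $\sum_k\theta_ke_{F_k}$, and
put $\lambda_k=\theta_k+\dots+\theta_{d+1}$, so that
$\lambda_1>\dots>\lambda_{d+1}>0$. A linear form that is nonnegative on
$\mathcal C$ vanishes at $e_F$ if and only if it vanishes on $F$. If it is
nonzero, it is therefore $\asymp\lambda_k$, where $F_k$ is the first face of the
chain on which it does not vanish. Let $g+1$ be this index for the form $\tau$,
and let $f=d-g$.

On the section $\{\lambda_{g+1}=1\}$ we have $\tau\asymp1$. Central projection
maps this section onto the piece. Its Jacobian is a constant times
$\tau^{-(d+1)}\asymp1$, and at the image point $t_i=\hat t_i/\tau\asymp\hat t_i$.
Now set
\[
\begin{aligned}
z_k&=\lambda_k, & G_k&=\{i:\hat t_i\not\equiv0\text{ on }F_k\} && (k\le g),\\
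\varepsilon_k&=\lambda_{d+2-k}, & J_k&=\{i:\hat t_i\equiv0\text{ on }F_{d+1-k}\}
&& (k\le f).
\end{aligned}
\]
The estimates on the $t_i$ follow, and $J_f\cap G_g=\emptyset$ because
$F_g\subset F_{g+1}$. For $k\le g$, $F_k$ is a $k$-dimensional face of the
recession cone $\{e:t_i^0(e)\ge0\text{ for all }i\}\times\{0\}$. For $k\le f$,
$F_{d+1-k}$ is the closed cone over a face of codimension $k$ of the closure of
$P$. The affine hull of a face is cut out by the constraints that are active on
it, which gives the ranks. Finally, a chain of boundary sets comes from a chain of
faces of $\mathcal C$ not contained in $\{\tau=0\}$, and any chain of faces can be
completed. \hfill$\square$

\medskip
We use the lemma together with two formulas, obtained by integrating one variable
at a time:
\begin{align}
\int_{0<\varepsilon_1<\dots<\varepsilon_f<1}\prod_k\varepsilon_k^{\,x_k}\,
\dd\varepsilon&=\prod_{k=1}^f\frac1{k+x_1+\dots+x_k},\label{eq:small}\\
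\int_{z_1>\dots>z_g>1}\prod_k z_k^{-x'_k}\,\dd z
&=\prod_{k=1}^g\frac1{x'_1+\dots+x'_k-k}.\label{eq:large}
\end{align}
Each holds if all its denominators are positive, and the integral is infinite
otherwise.

\section{Proofs}

\paragraph{Proof of Proposition~\ref{prop:M}}
The integrand of $M$ is positive near large multiples of $\beta_0$. If
$\rk_b(O)<p$, it is also invariant under translation along some line, so that
$M=\infty$. Assume now that $\rk_b(O)=p$. We have
\[
y\,h\Big(y\ \Big|\ \frac{\nu}{1+\xi},\xi\Big)=f_\xi(\log y-\log\nu),\qquad
f_\xi(w)=(1+\xi)e^w\big(1+\xi(1+\xi)e^w\big)_+^{-1-1/\xi}.
\]

\emph{Bounds on $f_\xi$.} Let $-1/2\le\xi\le1$, $x=(1+\xi)e^w$ and
$\xi'=\xi/(1+\xi)\le1/2$. Then
$f_\xi(w)=x\,(1+\xi'(1+\xi)x)_+^{-1/\xi'}$. The GPD survival function increases
with its shape, and $1+\xi\ge1/2$, so
\begin{equation}\label{eq:moderate}
f_\xi(w)\le x(1+x/4)^{-2}\le32\,e^{-|w|}\qquad(-1/2\le\xi\le1).
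\end{equation}
For $\xi\ge1$, let $\tilde w=w+D$ with $D=\log(\xi(1+\xi))$. Then
$f_\xi(w)=\xi^{-1}e^{\tilde w}(1+e^{\tilde w})^{-1-1/\xi}$, whence
\begin{equation}\label{eq:heavy}
f_\xi(w)\asymp\xi^{-1}\min\big(e^{\tilde w},e^{-\tilde w/\xi}\big)
\qquad(\xi\ge1).
\end{equation}
Let $\rho_\xi(w)=\max(w,0)/\bar\xi+\max(-w,0)/\log\bar\xi$. We claim that
\begin{equation}\label{eq:upper}
f_\xi(w)\lesssim\bar\xi^{\,-1}e^{-\rho_\xi(w)/3}
\qquad(\xi\ge-1/2,\ w\in\R).
\end{equation}
For $\xi\le1$ this follows from~\eqref{eq:moderate}, because $\log(3/2)>1/3$. For
$\xi\ge1$ and $w\ge0$ it follows from~\eqref{eq:heavy}, because $\tilde w\ge w$.
For $\xi\ge1$ and $w<0$, use~\eqref{eq:heavy} together with
$\min(e^{\tilde w},1)\le\exp(\tilde w/(3\log\bar\xi))$ and $D\le2\log\bar\xi$.

\emph{Upper bound on $M$.} The function $\rho_\xi$ is subadditive, and
$\rho_\xi(-\log y_j)$ is bounded uniformly in $\xi$. Therefore
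$\rho_{\xi_j}(\log y_j-b_j^\top\beta)\ge\rho_{\xi_j}(-b_j^\top\beta)-C$. Moreover
$\|\beta\|_K=\max_j\rho_{\xi_j}(-b_j^\top\beta)$ is the gauge function of
$K(\bxi)$. By~\eqref{eq:upper},
\[
M(\bxi)\lesssim\prod_j\bar\xi_j^{\,-1}\int_{\R^p}e^{-\|\beta\|_K/3}\,\dd\beta
=3^p\,p!\;W(\bxi).
\]

\emph{Lower bound on $M$.} Translating $\beta$ along $\beta_0$ adds the same
constant to all the $\log y_j$. We may thus assume that
$-C_0\le\log y_j\le-3$ for all $j$. For $\beta\in K(\bxi)$, the argument
$w_j=\log y_j-b_j^\top\beta$ then lies in
$[-C_0-\log\bar\xi_j,\ \bar\xi_j-3]$. If $\xi_j\le1$, the pair $(\xi_j,w_j)$
belongs to the compact set $[-1/2,1]\times[-C_0-\log3,0]$, on which $f_\xi(w)$ is
continuous and positive. If $\xi_j\ge1$, then
$-C_0-\log(3/2)\le\tilde w_j\le3\xi_j$, and~\eqref{eq:heavy} applies. In both
cases $f_{\xi_j}(w_j)\gtrsim\bar\xi_j^{\,-1}$. Integrating over $K(\bxi)$ gives
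$M\gtrsim W$. \hfill$\square$

\paragraph{Proof of Proposition~\ref{prop:main}}
Write $t_i=1+2\xi_i$, so that $1+\xi_i\asymp\bar\xi_i\asymp\max(1,t_i)$ on $\cD$.

\emph{Step 1: reduction to integrals over $\cD$.} Let $S_a$, $S_b$ and $S_c$ range
over the sets of cells that index a basis extracted from $(a_i)$, $(b_i)$ and
$(c_i)$ respectively. By the Cauchy--Binet formula, each determinant
in~\eqref{eq:prior} is a finite sum of positive terms indexed by such sets. Hence
\[
p_\kappa\asymp\sum_{S_a,S_b,S_c}R(\alpha)\prod_{i\in S_b}t_i^{-\kappa}
\prod_{i\in S_c}(1+\xi_i)^{-1},\qquad
R(\alpha)=\prod_{i\in S_a}r_i^{1/2}\prod_{i\in S_b}r_i^{\kappa}
\prod_{i\in S_c}r_i^{1/2}.
\]
The integral of $R(\alpha)\prod_ie^{-r_i}r_i^{n_i}$ over $\alpha$ is positive and
finite. Indeed, the factors with $i\notin S_a$ are bounded. The variables
$(\log r_i)_{i\in S_a}$ are affine coordinates for $\alpha$, and each of the
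remaining factors is $r_i^xe^{-r_i}$ with $x\ge1/2$. By
Proposition~\ref{prop:M}, the posterior is proper if and only if (C1) holds and,
for all $S_b$ and $S_c$, the function
\[
\Phi(\gamma)=W(\bxi)\prod_{i\in S_b}t_i^{-\kappa}\prod_{i\in S_c}(1+\xi_i)^{-1}
\]
is integrable on $\cD$. We assume (C1) from now on, and apply
Lemma~\ref{lem:pieces} to $P=\cD$.

We need two facts on $W$. First, $K(\bxi)$ contains a fixed neighbourhood of the
origin, so $W$ is bounded below on bounded sets. Second, let $E$ be a set of
exceedances such that $(b_j)_{j\in E}$ is a basis of $\R^p$. On $K(\bxi)$ we have
$|b_j^\top\beta|\le\bar\xi_j$ for $j\in E$, so that
\begin{equation}\label{eq:basis}
W(\bxi)\lesssim\prod_{j\notin E}\bar\xi_j^{\,-1}.
\end{equation}

\emph{Step 2: {\rm(C2)} and {\rm(C3)} are sufficient.} Fix $S_b$, $S_c$ and a
piece. Choose a maximal independent family among the $b_j$ of the exceedances
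outside $G_g$. Extend it successively with exceedances outside
$G_{g-1},\dots,G_1$, and finally with arbitrary ones. The resulting basis $E$ has
$\rk_b(O\setminus G_k)$ elements outside $G_k$. Exactly $\delta(G_k)$ exceedances
in $G_k$ are therefore not in $E$. By~\eqref{eq:basis}, on the piece,
$\Phi\lesssim\prod_k\varepsilon_k^{\,x_k}\prod_kz_k^{-x'_k}$, with exponents
such that
\begin{align*}
k+x_1+\dots+x_k&=k-\kappa|S_b\cap J_k|\ \ge\ \rk_c(J_k)-\kappa\rk_b(J_k),\\
x'_1+\dots+x'_k-k&=\kappa|S_b\cap G_k|+\delta(G_k)+|S_c\cap G_k|-k
\ \ge\ \kappa\big(p-\rk_b(G_k^c)\big)+\delta(G_k).
\end{align*}
In the second line we used $|S_b\cap G_k|\ge p-\rk_b(G_k^c)$ and
$|S_c\cap G_k|\ge q-\rk_c(G_k^c)=k$. Both right-hand sides are positive by (C2)
and (C3). By~\eqref{eq:small} and~\eqref{eq:large}, $\Phi$ is integrable on the
piece.

\emph{Step 3: {\rm(C2)} is necessary.} Let $J$ violate (C2). Choose a piece with
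$J_k=J$, where $k=\rk_c(J)$, and choose $S_b$ with $|S_b\cap J|=\rk_b(J)$. On the
part of the piece where all the $z$-variables are less than $2$, the shapes are
bounded. There $\Phi\gtrsim\prod_l\varepsilon_l^{\,x_l}$, with the same exponents
as in Step~2. Since $k+x_1+\dots+x_k=\rk_c(J)-\kappa\rk_b(J)\le0$, the
integral~\eqref{eq:small} diverges.

\emph{Step 4: {\rm(C3)} is necessary.} Let $G$ violate (C3). Both terms in (C3)
are nonnegative and nondecreasing in $G$, so every escape set contained in $G$
violates it too. A direction defining $G$ is a sum of directions of extreme rays
of the recession cone of $\cD$, whose escape sets are contained in $G$. We may
therefore assume that $G$ is defined by the direction $e$ of an extreme ray. Then
$\rk_c(G^c)=q-1$, and we can choose $S_c$ with exactly one element in $G$. If
$\kappa>0$, then $\rk_b(G^c)=p$, and we choose $S_b\subset G^c$. If $\kappa=0$, any
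$S_b$ will do.

Consider the points $\gamma=\gamma'+ze$ with $z\ge1$, where $\gamma'$ ranges over a
closed $(q-1)$-dimensional ball in $\cD$ transversal to $e$. On this tube,
$t_i\asymp z$ for $i\in G$ and $t_i\asymp1$ otherwise. Since $\delta(G)=0$, the
space $\R^p$ is the direct sum of the lines spanned by the $b_j$ of the
exceedances in $G$ and of the span of the other $b_j$. In suitable fixed linear
coordinates, $K(\bxi)$ is thus the product of one interval of length at least
$\bar\xi_j$ for each exceedance in $G$, and of a set containing a fixed
neighbourhood of the origin. Hence $W\gtrsim1$ and $\Phi\gtrsim1/z$ on the tube, and
$\Phi$ is not integrable. \hfill$\square$

\paragraph{Proof of Corollary~\ref{cor:main}}
Here $\kappa=1/2$.

(a) The set of all cells is the only boundary set and the only escape set.
Condition (C2) reads $p<2$, (C3) holds because $G^c$ is empty, and for $p=1$ (C1)
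reads $n\ge1$.

(b) Condition (C2) holds because $\rk_b(J)=\rk_c(J)\ge1$. For an escape set with
direction $e$, the vectors $(c_i)_{i\notin G}$ are orthogonal to $e$. Hence
$\rk_b(G^c)<p$, which gives (C3).

(c) Condition (C1) holds by the Vandermonde determinant. A boundary set is the set
of zeros, among the observed times, of a polynomial of degree less than $q$. If
this polynomial is nonzero, then $\rk_c(J)=|J|\ge\rk_b(J)$ and (C2) holds for $J$.
The zero polynomial gives the set of all cells, for which (C2) reads $p<2q$. The
complement of an escape set $G$ has at most $q-1$ cells, so $G$ contains an
exceedance. The other exceedances occupy at least $p$ cells, so this one is not
indispensable, and $\delta(G)>0$. \hfill$\square$

\paragraph{Proof of Proposition~\ref{prop:local}}
By~\eqref{eq:fisher}, the Fisher information is
\[
\sum_{i=1}^N\Big(\frac{\nabla r_i\nabla r_i^\top}{r_i}
+\frac{r_i\,\nabla\nu_i\nabla\nu_i^\top}{\nu_i^2(1+2\xi_i)}
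+\frac{r_i\,\nabla\xi_i\nabla\xi_i^\top}{(1+\xi_i)^2}\Big).
\]
Let $k=\rk_c(J)$. At $(\phi^*,\gamma^*)$, choose $2k$ independent gradients
$\nabla\nu_i$, indexed by a set $S\subset J$. By injectivity, they can be completed
to a basis with others of the $3N$ gradients. All the weights in the sum are
bounded below near the point. Keeping the term of the Cauchy--Binet expansion that
corresponds to this basis, we find that Jeffreys prior is
$\gtrsim\prod_{i\in S}(1+2\xi_i)^{-1/2}$ there.

Let $v$ be the orthogonal projection of $\gamma-\gamma^*$ on the span of
$(c_i)_{i\in J}$, which has dimension $k$. For $i\in J$ we have
$1+2\xi_i=2c_i^\top v$, so the prior is $\gtrsim\|v\|^{-k}$. Near $\gamma^*$, the
condition $\gamma\in\cD$ means that $v$ belongs to the nonempty open cone
$\{c_i^\top v>0,\ i\in J\}$. On this cone, $\|v\|^{-k}$ is not integrable at the
origin. By continuity, the likelihood is bounded below near the point, and the
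result follows. \hfill$\square$

\paragraph{Proof of Corollary~\ref{cor:original}}
Apply Proposition~\ref{prop:local} with $\phi=(\alpha,\beta)$, at a point where
$\xi_i=-1/2$, $\mu_i=u$ and $2\sigma_i>\max_jy_j$ for all $i$. The likelihood is
positive there, $J$ is the set of all cells, and $\rk_c(J)=q$. The differential is
injective because the designs have full rank and~\eqref{eq:ortho} is a local
diffeomorphism. At this point,
\[
\nabla_\alpha\nu_i=a_i/4,\qquad\nabla_\beta\nu_i=\sigma_ib_i/2 .
\]
In case (a), take all the $\sigma_i$ equal. One of the two designs has rank at
least $2=2q$, hence so do the gradients. In case (b), denote the times by $\tau_i$,
and take $\sigma_i=Ce^{\tau_i}$ with $C$ large. By Rolle's theorem, if $P_1$ and
$P_2$ are polynomials of degree less than $q$, not both zero, then
$P_1(\tau)+P_2(\tau)e^\tau$ has at most $2q-1$ real zeros. Since $N\ge2q$, the
vectors $(a_i/4,\sigma_ib_i/2)$ have rank $2q$. \hfill$\square$

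\paragraph{Proof of Proposition~\ref{prop:constant}}
If (C1) fails, then $M=\infty$ on $\R$ by the translation argument used for
Proposition~\ref{prop:M}. Assume (C1). The normalizing constant of the posterior
is proportional to $\int M\,\dd\pi$, so it suffices to estimate $M$.

Let $\xi\ge-1/2$. Then $K$ contains
$\bar\xi\,\{\beta:-1\le b_j^\top\beta\le0\text{ for all }j\}$ and is contained in
$\bar\xi\,\{\beta:|b_j^\top\beta|\le1\text{ for all }j\}$. The two sets in braces are
bounded, and have $-\beta_0/2$ as an interior point. Hence
$M\asymp W\asymp\bar\xi^{\,p-n}\asymp V$.

Let $\xi<-1/2$ and $s=1/|\xi|\in(0,2)$. Translate $\beta$ along $\beta_0$ so that
$\tilde\sigma_j=|\xi|\exp(b_j^\top\beta)$, and put $v_j=b_j^\top\beta-\log y_j$. Then
\begin{equation}\label{eq:negative}
M(\xi)=\frac{s^n}{\prod_jy_j}\int_P\prod_{j=1}^ne^{-v_j}(1-e^{-v_j})^{s-1}\,
\dd\beta,\qquad P=\{\beta:v_j>0\text{ for all }j\}.
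\end{equation}
Apply Lemma~\ref{lem:pieces} to $P$. Its boundary sets are the contact sets, and we
denote those of a given piece by $A_1\subsetneq\dots\subsetneq A_f$. Since
$1-e^{-v}\asymp\min(v,1)$ and $|s-1|<1$, we have on this piece, uniformly in $s$,
\[
\prod_j(1-e^{-v_j})^{s-1}\asymp
\prod_{k=1}^f\varepsilon_k^{(s-1)|A_k\setminus A_{k-1}|}.
\]
If $g=0$, then $\prod_je^{-v_j}\asymp1$. If $g\ge1$, then $\sum_jv_j\asymp z_1$, so
that $\prod_je^{-v_j}$ lies between $e^{-Cz_1}$ and $e^{-z_1/C}$. Both bounds have a
finite positive integral over $\{z_1>\dots>z_g>1\}$. By~\eqref{eq:small} and
$\rk A_k=k$, the integral over the piece is of the order of
\[
\prod_{k=1}^f\frac1{k+(s-1)|A_k|}=\prod_{k=1}^f\frac1{|A_k|\,(s-s(A_k))}
\]
if $s>s(A_k)$ for all $k$, and is infinite otherwise. Every chain of contact sets
occurs within some piece. Summing over the pieces gives $M=\infty$ for $s\le s_*$,
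and $M\asymp s^n(s-s_*)^{-\omega}$ for $s_*<s<2$. As $s_*<1$, this is $M\asymp V$.

Finally, $s_*=0$ means that $(b_j)_{j\in A}$ is independent for every contact set
$A$, which forces $|A|\le p$. Conversely, every contact set is contained in that of
a vertex of the closure of $P$. The latter has rank $p$, and so is independent if
it has at most $p$ elements. When $s_*=0$, all contact sets attain the maximum. The
longest chains then correspond to the complete chains of proper faces through a
vertex, so $\omega=p$. \hfill$\square$

\paragraph{Proof of Corollary~\ref{cor:pc}}
Condition (C1) implies $n\ge p$, so $V$ is bounded on $[-1,\infty)$. This proves
(c). If $s_*>0$, then $V=\infty$ on $(-\infty,-1/s_*]$, which has positive mass in
cases (a) and (b). If $s_*=0$, then $V\asymp(1+|\xi|)^{p-n}$ is bounded on $\R$, and
is Lebesgue integrable if and only if $n\ge p+2$. \hfill$\square$

\paragraph{Proof of Proposition~\ref{prop:moments}}
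Under the posterior, $r$ has a Gamma distribution with shape $n+\zeta$ and rate
$1$, and is independent of $(\tilde\sigma,\xi)$. By~\eqref{eq:return}, the
posterior expectation of $|\ell_T-u|^\eta$ is proportional to
$\int\varphi M_\eta\,\dd\pi$, where
\[
\varphi(\xi)=\mathbb E\,\Big|\frac{(r/r_T)^\xi-1}{\xi}\Big|^\eta,\qquad
M_\eta(\xi)=\int_0^\infty\tilde\sigma^{\eta-1}\prod_jh(y_j\mid\tilde\sigma,\xi)\,
\dd\tilde\sigma .
\]
In this proof, constants may also depend on $\eta$, $\zeta$ and $T$. Let
\[
\psi(\xi)=\mathbb E\,(r/r_T)^{\eta\xi}
=r_T^{-\eta\xi}\,\Gamma(n+\zeta+\eta\xi)/\Gamma(n+\zeta).
\]
Both $\varphi$ and $\psi$ are infinite for $\xi\le-(n+\zeta)/\eta$. On the
complementary interval they are continuous and positive, and $\psi$ tends to
infinity at both ends. Since
$2^{-\eta}x^\eta-1\le|x-1|^\eta\le x^\eta+1$ for $x>0$, it follows that
$\varphi\asymp(1+|\xi|)^{-\eta}\psi$.

As $\tilde\sigma\to\infty$, the product of the densities is equivalent to
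$\tilde\sigma^{-n}$. Hence $M_\eta=\infty$ everywhere if $\eta\ge n$. For
$0<\eta<n$, it remains to show that
\[
M_\eta(\xi)\asymp(1+|\xi|)^{\eta}\,\frac{V(\xi)}{1+\max(\xi,0)} .
\]
For $-1/2\le\xi\le1$, both sides are $\asymp1$. The upper bound on $M_\eta$ comes
from~\eqref{eq:moderate}, and the lower bound from the positivity of the integrand
for large $\tilde\sigma$. For $\xi\ge1$, put $\tilde\sigma=\xi e^v$.
By~\eqref{eq:heavy},
\[
M_\eta(\xi)\asymp\xi^{\eta-n}\int_\R e^{\eta v}
\prod_j\min\big(y_je^{-v},(y_je^{-v})^{-1/\xi}\big)\,\dd v .
\]
The integrand is $\lesssim\min(e^{\eta v},e^{(\eta-n)v})$, and is $\gtrsim1$ on
$[0,1]$. Thus $M_\eta\asymp\xi^{\eta-n}$, as required since $V\asymp\xi^{1-n}$. For
$\xi<-1/2$, $M_\eta$ is given by~\eqref{eq:negative} with an extra factor
$|\xi|^\eta e^{\eta\beta}$. On the part of $P$ where $\beta\le1+\max_j\log y_j$, we
have $e^{\eta\beta}\asymp1$. The rest of $P$ contributes $\asymp1$ to the integral,
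with or without $e^{\eta\beta}$, because $\eta<n$. Hence
$M_\eta\asymp|\xi|^\eta M\asymp|\xi|^\eta V$. \hfill$\square$

\paragraph{Proof of Corollary~\ref{cor:moments}}
Under Jeffreys prior, $\pi$ and $V$ decay at most polynomially as $\xi\to\infty$,
while $\Gamma(n+\zeta+\eta\xi)$ grows faster than any exponential. The PC and
Laplace priors give positive mass to $(-\infty,-(n+\zeta)/\eta]$, where the
integrand of Proposition~\ref{prop:moments} is infinite. If $\eta<n$, then
$n+\zeta+\eta\xi\ge\zeta$ for $\xi\ge-1$, so this integrand is bounded on bounded
subsets of $[-1,\infty)$. \hfill$\square$

\end{document}
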